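\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CV}{\mathcal V}
\newcommand{\CI}{\mathcal I}
\newcommand{\kk}{\mathsf k}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The exact error in singular perturbations\\ of stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

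\begin{abstract}
Hairer showed that certain formally small fourth-order perturbations of a semilinear stochastic heat equation alter its drift in the limit, and that the convergence has rate $\eps^{1/2-\kappa}$. We determine the error up to $o(\eps)$ in the supremum norm. It equals the error of the linear equation, plus $\eps$ times the solution to an explicit linear singular SPDE. In particular, the uniform error is asymptotic to an explicit multiple of $\sqrt{\eps|\log\eps|}$ which does not depend on the nonlinearity, while the error in weak norms is of order $\eps$.

The drift and the coefficient of the squared gradient only need to be measurable and locally bounded, and the initial condition may be any H\"older continuous function. The proofs use It\^o's formula along the linear flow.
\end{abstract}

\section{Introduction}

When a family of approximations converges to an unexpected limit, the cause is often a rapidly oscillating term whose average does not vanish. Identifying this average settles the question of convergence. It does not tell us how large the error is, nor which of several competing small effects dominates it. We answer these two questions for the system
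\begin{equation}\label{e:model}\tag{$\Phi_\eps$}
\partial_t u_\eps=\nu\dx^2u_\eps-\eps^2\dx^4u_\eps+f(u_\eps)+\eps g(u_\eps)\dx^2u_\eps+\eps h(u_\eps)(\dx u_\eps\otimes\dx u_\eps)+\sqrt2\,\xi\;,
\end{equation}
introduced by Hairer \cite{Hai12}. Here $\nu>0$, $x\in\T=\R/2\pi\mathbf Z$, the solution takes values in Euclidean $\R^n$, and $\xi$ is space-time white noise. As in \cite{Hai12}, the terms containing $g$ and $h$ are read as
\[
\eps\dx\bigl(g(u_\eps)\dx u_\eps\bigr)+\eps\bar h(u_\eps)(\dx u_\eps\otimes\dx u_\eps)\;,\qquad
\bar h_{ijk}=\tfrac12\bigl(h_{ijk}+h_{ikj}-\partial_kg_{ij}-\partial_jg_{ik}\bigr)\;.
\]
The main theorem of \cite{Hai12} states that $u_\eps$ converges uniformly, in probability and at every algebraic rate below $\frac12$, to the solution of
\begin{equation}\label{e:limit}\tag{$\Phi$}
\partial_tu=\nu\dx^2u+\bar f(u)+\sqrt2\,\xi\;,\qquad \bar f=f+\frac{\Tr\bar h}{2\sqrt\nu}\;,\qquad(\Tr\bar h)_i=\sum_j\bar h_{ijj}\;.
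\end{equation}
It assumes $f,h\in\CC^1$, $g\in\CC^2$, and initial conditions of the special form
\begin{equation}\label{e:prepared}
u_\eps(0)=u_0+\bar\psi_\eps(0)\;,\qquad u(0)=u_0+\bar\psi_0(0)\;,\qquad u_0\in H^{3/2}\;,
\end{equation}
where $\bar\psi_\eps$ is the stationary solution to \eqref{e:model} with $f(u)=-u$ and $g=h=0$.

We work under the following weaker hypotheses, where $\|\cdot\|_\gamma$ is the norm of the H\"older--Besov space $\CC^\gamma(\T)$.
\begin{itemize}
\item[(A1)] $f$ and $h$ are Borel measurable and locally bounded, and $g$ is locally Lipschitz.
\item[(A2)] The initial conditions are $\mathcal F_0$-measurable and, for some $\eta\in(0,\frac12)$, one has $u(0)\in\CC^\eta$ and
$d_\eps:=\|u_\eps(0)-u(0)\|_\eta+\eps^{-1}\|u_\eps(0)-u(0)\|_{\eta-1}\to0$ in probability.
\end{itemize}
Hypothesis (A2) holds when both equations start from the same H\"older continuous function. It also holds for \eqref{e:prepared}, see Section~\ref{sec:conv}.

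Let $X_\eps$ and $X_0$ solve \eqref{e:model} and \eqref{e:limit} with $f=g=h=0$, starting from $u_\eps(0)$ and $u(0)$. Throughout, $u$ is a continuous adapted mild solution, defined up to its explosion time $T^*$. Likewise, $u_\eps$ is an adapted mild solution such that $u_\eps-X_\eps$ is continuous with values in the space $C^1$ of continuously differentiable functions, defined for as long as that norm stays bounded.

\begin{theorem}\label{theo:main}
Assume (A1) and (A2), and let $T>0$. The probability that $T<T^*$ while $u_\eps$ explodes by time $T$ tends to $0$. On the event $\{T<T^*\}$,
\begin{equation}\label{e:expansion}
\frac1\eps\sup_{t\le T}\bigl\|u_\eps(t)-u(t)-\bigl(X_\eps(t)-X_0(t)\bigr)-\eps w(t)\bigr\|_{L^\infty}\to0
\end{equation}
in probability. Here $w$ is the continuous process with $w(0)=0$ solving
\begin{equation}\label{e:w}
\partial_tw=\nu\dx^2w+D\bar f(u)w+\dx\bigl(g(u)\dx u\bigr)+\bar h(u)(\dx u\diamond\dx u)-\frac{\Delta\bar f(u)+\bar h(u)g(u)}{4\nu^{3/2}}\;,
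\end{equation}
where $(\bar hg)_i=\sum_{j,k}\bar h_{ijk}g_{jk}$ and $\diamond$ denotes a Wick product.
\end{theorem}

The singular terms in \eqref{e:w} are defined by mollification; the precise statement is Theorem~\ref{theo:rigor}. The expansion gives the exact rate of convergence in both strong and weak norms.

\begin{corollary}\label{cor:rate}
Under the same hypotheses, the following limits hold in probability on $\{T<T^*\}$.
\begin{itemize}
\item[(i)] For every $t_0\in(0,T)$,
\[
\frac1{\sqrt{\eps|\log\eps|}}\sup_{t_0\le t\le T}\|u_\eps(t)-u(t)\|_{L^\infty}\to C_\nu:=\frac{\sqrt{3(\sqrt2-1)}}{\nu^{3/4}}\;.
\]
One may take $t_0=0$ for the data \eqref{e:prepared}, and also if $u_\eps(0)=u(0)\in\CC^{1/2}$.
\item[(ii)] For every $\gamma>\frac12$, one has $\eps^{-1}(u_\eps(T)-u(T))\to w(T)$ in $H^{-\gamma}$.
\end{itemize}
\end{corollary}

\begin{remark}
It is observed in \cite{Hai12} that a logarithmic loss occurs in the linear case. Part (i) identifies it, together with its constant, for every $f$, $g$ and $h$. The order $\eps$ in (ii) cannot be improved: for $f=h=0$ and $g=I$, the nonzero Fourier modes of $w(T)$ are nondegenerate Gaussians, conditionally on $\mathcal F_0$.
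\end{remark}

\begin{remark}
The theorem applies to any solutions, so uniqueness for \eqref{e:model} plays no role. If $f$ and $\bar h$ are locally Lipschitz, solutions are obtained by Picard iteration. In general, Picard iteration handles the case $f=\bar h=0$, and Girsanov's theorem then gives probabilistically weak solutions, since the remaining drift is square integrable. Solutions to \eqref{e:limit} are pathwise unique (see \cite{GP93} for $n=1$, or combine Proposition~\ref{prop:V} and Lemma~\ref{lem:linear}), so $u$ can be constructed on the space carrying $u_\eps$. That space may depend on $\eps$, because we never compare two positive values of $\eps$.
\end{remark}

\subsection{Related results and problems}

Corrections of the same nature as $\bar f-f$ occur for approximations of Burgers-type equations \cite{HM12,HMW14}, for which a rate of almost $\frac12$ was obtained in \cite{HMa16}. The same rate holds for finite differences with bounded measurable drift \cite{BDG23}. The idea that weak norms improve the rate is exploited for Allen--Cahn-type equations in \cite{GS24,DGK24}.

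The results closest in spirit to \eqref{e:expansion} concern mollified noise. Gerencs\'er, Hsu and Steele \cite{GHS26} identify the rescaled error for the KPZ equation, and Barros, Chiarini and Jara \cite{BCJ26} do so for polynomial reaction terms. In both works the limit solves a linear singular SPDE. Neither covers \eqref{e:model}. For smooth coefficients, one could presumably approach \eqref{e:expansion} by regularity structures \cite{Hai14}, although we know of no such derivation. Under (A1), the Taylor expansions on which that theory rests are unavailable.

Several of our tools have well-known ancestors. We apply It\^o's formula in the mild form of \cite{DJR19}, combined with Gaussian smoothing as in the `It\^o--Tanaka trick' of \cite{FGP10}. Proposition~\ref{prop:V} is an analogue of Davie's estimate \cite{Dav07}, and its use to linearise an irregular drift by Young integration follows \cite{CG16}. For regular coefficients, the product $g(u)\dx u$ was constructed in \cite{Hai11}, and Wick squares of $\dx u$ multiplied by a function of $u$ appear in the It\^o formulae of \cite{Zam06,Bel20}.

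Like \cite{Hai12}, we only treat periodic boundary conditions. We also leave open the case of merely continuous initial conditions.

\subsection{Structure of the article}

Section~\ref{sec:heur} explains the form of \eqref{e:w}. Section~\ref{sec:prelim} contains the linear estimates and the localisation. The core of the proof is Section~\ref{sec:avg}, where each nonlinear term is shown to be bounded and to converge. These results are assembled in Section~\ref{sec:main}. The appendix proves a general bound on stochastic integrals with singular kernels.

\section{Heuristic explanation}\label{sec:heur}

This section is not used in the proofs. The covariance of $\dx X_\eps$ is close to $I/(2\eps\sqrt\nu)$, so we write the nonlinearity of \eqref{e:model} as
\[
\bar f(u_\eps)+\eps\dx\bigl(g(u_\eps)\dx u_\eps\bigr)+\eps\bar h(u_\eps)\Bigl(\dx u_\eps\otimes\dx u_\eps-\frac I{2\eps\sqrt\nu}\Bigr)\;.
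\]
Linearising around $u$ produces all of \eqref{e:w} except for its last term, which has two sources.

First, the fourth-order operator lowers the variance of each component of the solution by
\[
\frac1{2\pi}\sum_{k\ne0}\Bigl(\frac1{\nu k^2}-\frac1{\nu k^2+\eps^2k^4}\Bigr)\approx\frac\eps{2\nu^{3/2}}\;.
\]
Although $u_\eps-u$ has size $\sqrt\eps$, it oscillates quickly, and its only visible effect on $\bar f$ is through this loss of variance. This contributes $-\eps\Delta\bar f(u)/(4\nu^{3/2})$.

Second, the high modes feel the viscosity $\nu+\eps g(u)$ rather than $\nu$. For $n=1$, the variance of $\dx u_\eps$ is therefore close to $1/(2\eps\sqrt{\nu+\eps g})\approx1/(2\eps\sqrt\nu)-g/(4\nu^{3/2})$. This accounts for the term $\bar hg$.

\section{Preliminary calculations}\label{sec:prelim}

From now on $\eps$ is small, $0\le s\le t\le T$, and $\tau$ always stands for $t-s$. We set
\[
\mu=\frac{1-\eta}4\in\Bigl(\frac18,\frac14\Bigr)\;,\qquad\omega(t)=t^{-\mu}\;,\qquad\kappa=\frac1{20}\;,\qquad c_\star=\frac1{4\nu^{3/2}}\;.
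\]
Note that $1\lesssim\omega(t)\le\tau^{-\mu}\lesssim\tau^{-1/4}$. Implicit constants never depend on $\eps$ or on space-time variables. For a random variable $Z$, the notation
\[
Z\preceq A\quad\text{means}\quad(\E|Z|^p)^{1/p}\le C_pA\ \text{ for every }p<\infty\;.
\]
Such bounds can be multiplied and integrated, by the inequalities of H\"older and Minkowski. An unlabelled supremum runs over $[0,T]\times\T$, and $O_\P$ denotes boundedness in probability.

\subsection{Semigroup}

For $\eps\ge0$, let $S_\eps$ be the semigroup generated by $\nu\dx^2-\eps^2\dx^4$ and let $p^\eps_\tau$ be its kernel. Write $\lambda_k=\nu k^2+\eps^2k^4$ and $\CI_\eps F(t)=\int_0^tS_\eps(\tau)F(s)\,ds$. Define
\[
\bar\tau=\tau\vee\eps^2\;,\qquad\ell=\ell_\eps(\tau)=(\tau\bar\tau)^{1/4}\;,\qquad P_\ell(x)=\ell^{-1}(1+|x|/\ell)^{-4}\;.
\]
We drop the index $\eps$ and the argument $\tau$ when no confusion can arise.

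\begin{lemma}
For $i,j\ge0$ and $\gamma\in(0,1)$,
\begin{gather}
|\partial_\tau^i\dx^jp^\eps_\tau|\lesssim\tau^{-i}\ell^{-j}P_\ell\;,\qquad|p^\eps_\tau-p^0_\tau|\lesssim\eps^2\tau^{-1}P_\ell\quad\text{if }\tau\ge\eps^2\;,\label{e:kernel}\\
\|\dx S_\eps(\tau)v\|_{L^\infty}\lesssim\ell^{\gamma-1}\|v\|_\gamma\;,\qquad\|(S_\eps(\tau)-S_0(\tau))v\|_{L^\infty}\lesssim\eps^2\bar\tau^{\gamma/2-1}\|v\|_\gamma\;.\label{e:sg}
\end{gather}
\end{lemma}

\begin{proof}
In the variable $\ell k$, the symbol $e^{-\lambda_k\tau}$ has the form $x\mapsto\exp(-\nu Ax^2-Bx^4)$ with $A,B\ge0$ and $A\vee B=1$. These functions are bounded in Schwartz space, and remain so after applying $\tau\partial_\tau$ to the symbol. If $\tau\ge\eps^2$, then $A=1$ and $B=\eps^2/\tau$, and the difference with $\exp(-\nu x^2)$ is $O(B)$ in Schwartz space. Periodisation gives \eqref{e:kernel}. Since the kernels integrate to $1$, \eqref{e:sg} follows.
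\end{proof}

We need two variances:
\[
a_\eps(\tau)=2\int_0^\tau\|p^\eps_r\|_{L^2}^2\,dr\;,\qquad c_\eps(\tau)=\frac1{2\eps\sqrt\nu}-2\int_0^\tau\|\dx p^\eps_r\|_{L^2}^2\,dr\;,\qquad c_0(\tau)=\frac{\|p^0_\tau\|_{L^2}^2}\nu\;.
\]
In all cases $a$ is concave and $c'=-2\|\dx p_\tau\|_{L^2}^2$.

\begin{lemma}\label{lem:ac}
One has $a\asymp\tau/\ell$, $a'\asymp1/\ell$, $|c|\lesssim\bar\tau^{-1/2}$, $|c'|\lesssim\ell^{-3}$ and $0\le a_0-a_\eps\lesssim\eps$. For fixed $\tau>0$, one has $c_\eps\to c_0$ and $(a_\eps-a_0)/\eps\to-2c_\star$.
\end{lemma}

\begin{proof}
Parseval's identity gives $a'=\pi^{-1}\sum_ke^{-2\lambda_k\tau}\asymp1/\ell$, and the bound on $c'$ follows from \eqref{e:kernel}. From $\sum_k(\nu+\eps^2k^2)^{-1}=\frac\pi{\eps\sqrt\nu}\coth(\pi\sqrt\nu/\eps)$ we get
\[
c_\eps(\tau)=\frac1{2\pi}\sum_k\frac{e^{-2\lambda_k\tau}}{\nu+\eps^2k^2}+o(1)\;,
\]
uniformly in $\tau$, which gives the claims on $c$. Finally, $a_0-a_\eps$ increases in $\tau$ to the limit $\frac1{2\pi}\sum_{k\ne0}\frac{\eps^2}{\nu(\nu+\eps^2k^2)}=2c_\star\eps+O(\eps^2)$. For fixed $\tau>0$, it differs from this limit by $O(\eps^2)$.
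\end{proof}

The following elementary consequences will be used freely:
\begin{equation}\label{e:elem}
\int_\tau^T\!\frac{dr}{\ell(r)^3}\lesssim\bar\tau^{-1/2}\le\ell^{-1}\le\tau^{-1/2},\quad\frac{\sqrt\eps}\ell\le\tau^{-1/4},\quad a^{-1/2}\lesssim\tau^{-3/8},\quad\frac{a^{-1/2}}\ell\lesssim\tau^{-3/4}.
\end{equation}

\subsection{Stochastic convolution}\label{sec:conv}

Write $\xi=\dot W$ and $\psi_\eps(t)=\sqrt2\int_0^tS_\eps(\tau)\,dW_s$, so that $X_\eps(t)=S_\eps(t)u_\eps(0)+\psi_\eps(t)$. We use the inequalities of Dudley, Borell--TIS and Slepian, see \cite{AT07}. Summing Fourier modes gives, uniformly in $\eps\ge0$,
\begin{equation}\label{e:incr}
\E|\psi_\eps(t,x)-\psi_\eps(t',x')|^2\lesssim|t-t'|^{1/2}+|x-x'|\;.
\end{equation}
The field $\sqrt\eps\,\dx\psi_\eps$ has bounded variance, and its increments have variance $\lesssim\eps^{-1}(|t-t'|+|x-x'|)^{1/4}$. Dudley's bound and \eqref{e:sg} therefore give
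\begin{equation}\label{e:dX}
\sqrt\eps\,\dx X_\eps\preceq\omega\;,\qquad\sup\omega^{-1}\sqrt\eps\,|\dx X_\eps|\preceq|\log\eps|^{1/2}\;.
\end{equation}

For each component, the $k$th Fourier modes of $\psi_\eps-\psi_0$ and of $\bar\psi_\eps-\bar\psi_0$ have variance at most
\begin{equation}\label{e:modes}
2\int_0^\infty\bigl(e^{-\nu k^2r}-e^{-\lambda_kr}\bigr)^2dr=\frac{\eps^4k^2}{\nu(\nu+\eps^2k^2)(2\nu+\eps^2k^2)}\lesssim k^{-2}\wedge\eps^4k^2\;.
\end{equation}
The $j$th Littlewood--Paley block of $\bar\psi_\eps(0)-\bar\psi_0(0)$ thus has pointwise variance $\lesssim2^{-j}\wedge\eps^42^{3j}$. By Besov embedding, $\|\bar\psi_\eps(0)-\bar\psi_0(0)\|_\gamma\preceq\eps^{1/2-\gamma-\delta}$ for $\gamma\in(-\frac32,\frac12)$ and $\delta>0$. Hence \eqref{e:prepared} satisfies (A2).

\begin{proposition}\label{prop:gauss}
One has $\psi_\eps-\psi_0\preceq\sqrt\eps$ and, for $0\le t_0<T$,
\[
(\eps|\log\eps|)^{-1/2}\sup_{[t_0,T]\times\T}|\psi_\eps-\psi_0|\to C_\nu
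\]
in probability. The corresponding upper bound also holds for $\bar\psi_\eps-\bar\psi_0$.
\end{proposition}

\begin{proof}
Summing \eqref{e:modes}, the pointwise variance of each component is at most $(v+o(1))\eps$, where
\[
v=\frac1{2\pi}\int_\R\frac{x^2\,dx}{\nu(\nu+x^2)(2\nu+x^2)}=\frac{\sqrt2-1}{2\nu^{3/2}}=\frac{C_\nu^2}6\;.
\]
Cover $[0,T]\times\T$ by $O(\eps^{-3})$ boxes of size $\eps^2\times\eps$. By \eqref{e:incr}, which also holds for $\bar\psi_\eps$, the expected supremum over one box is $O(\sqrt\eps)$. By Borell--TIS, this supremum exceeds its mean by $z$ with probability at most $\exp(-z^2/(2(v+o(1))\eps))$. A union bound gives both upper bounds.

For the lower bound we may assume $t_0>0$. The field is the Wiener integral of a translate of $\sqrt2(p^\eps-p^0)$. By \eqref{e:kernel}, the squared $L^2$-norm of this kernel outside $[0,L^2\eps^2]\times[-L\eps,L\eps]$ is $O(\eps/L)$, and the variance on $[t_0,T]$ is $(v+o(1))\eps$. We can thus find $N\asymp(L\eps)^{-3}$ points at which the first components have pairwise correlations at most $\delta_L=O(L^{-1/2})$. By Slepian's lemma, their maximum is at least $(1-o(1))\sqrt{2v\eps(1-\delta_L)\log N}$ with probability tending to $1$. Now let $L\to\infty$.
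\end{proof}

\subsection{A priori bounds}\label{sec:loc}

Fix $K>0$, put $v_\eps=u_\eps-X_\eps$, and define
\begin{align*}
\sigma&=T\wedge\inf\{t:\|u(t)\|_{L^\infty}\ge K\}\;,\\
\sigma_\eps&=\sigma\wedge\inf\{t:\|u_\eps(t)\|_{L^\infty}\ge K+1\ \text{ or }\ \|\dx v_\eps(t)\|_{L^\infty}\ge\eps^{-1/2}\}\;.
\end{align*}
We multiply $f$, $g$ and $\bar h$ by a smooth compactly supported function equal to $1$ on the ball of radius $K+2$, and treat $g$ and $\bar h$ as unrelated coefficients. We also arrange that $\|u(0)\|_\eta<K$ and $d_\eps\le1$. Where the first bound fails, we replace both initial conditions and both stopping times by $0$. Where only the second fails, we set $u_\eps(0)=u(0)$ and $\sigma_\eps=0$. These $\mathcal F_0$-events have vanishing probability as $K\to\infty$ and $\eps\to0$ respectively. Set
\[
F_0=\one_{t<\sigma}\bar f(u)\;,\qquad F_\eps=\one_{t<\sigma_\eps}\bigl(f(u_\eps)+\eps\bar h(u_\eps)(\dx u_\eps\otimes\dx u_\eps)\bigr)\;.
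\]
We redefine the solutions after $\sigma$ and $\sigma_\eps$ so that, on all of $[0,T]$,
\begin{equation}\label{e:mild}
u=X_0+\CI_0F_0\;,\qquad u_\eps=X_\eps+\CI_\eps F_\eps+\eps y_\eps\;,\qquad y_\eps=\CI_\eps\dx J_\eps\;,\qquad J_\eps=g(u_\eps)\dx u_\eps\;.
\end{equation}
Note that $J_\eps$ is not switched off. Given $F_\eps$, the equation for $v_\eps$ is locally Lipschitz with linear growth in $C^1$, so it has a unique global solution.

For fixed $(t,x)$, the main object of our analysis is
\[
U_s=U_{s,t}(x)=\bigl(S_\eps(t-s)u_\eps(s)\bigr)(x)\;,
\]
together with its $x$-derivatives $U'$ and $U''$. It is a semimartingale in $s$, with $U_t=u_\eps(t,x)$ and
\[
dU_s=S_\eps(\tau)\bigl(B_s\,ds+\sqrt2\,dW_s\bigr)(x)\;,\qquad B=F_\eps+\eps\dx J_\eps\;.
\]

\begin{lemma}\label{lem:apriori}
One has
\begin{gather}
F_\eps\preceq\omega^2,\qquad J_\eps\preceq\eps^{-1/2}\omega,\qquad\dx v_\eps\preceq1,\qquad\sup\bigl(|\dx v_\eps|+\omega^{-2}|F_\eps|\bigr)\preceq|\log\eps|\;,\label{e:FJ}\\
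\dx^jS_\eps(\tau)B_s\preceq\ell^{-j}\bigl(s^{-1/2}+(s\tau)^{-1/4}\bigr)\;,\label{e:drift}\\
U'\preceq\omega(t)\bar\tau^{-1/4},\qquad U''\preceq\omega(t)\bar\tau^{-1/4}\ell^{-1},\qquad U_{s,t}(x)-U_{s,t}(x')\preceq\omega(t)|x-x'|^{1/2}.\label{e:U}
\end{gather}
The bound \eqref{e:drift} holds for both parts of $B$ separately. The bounds \eqref{e:drift} and \eqref{e:U} also hold, with $\eps=0$ and $B=F$, for any process $X_0+\CI_0F$ with $F$ adapted and $F\preceq\omega^2$.
\end{lemma}

The bracket in \eqref{e:drift}, even when multiplied by $\tau^{-1/2}$, has a bounded integral over $s\in[0,t]$. This is how that bound will be used.

\begin{proof}
The definition of $\sigma_\eps$ gives $|F_\eps|\lesssim1+\eps|\dx X_\eps|^2$, so the claims on $F_\eps$ follow from \eqref{e:dX}. By \eqref{e:kernel} and \eqref{e:elem},
\[
|\dx v_\eps(t)|\lesssim\int_0^tP_\ell*\Bigl(\tau^{-1/2}|F_\eps|+\tau^{-3/4}\sqrt\eps\,\bigl(|\dx X_\eps|+|\dx v_\eps|\bigr)\Bigr)(s)\,ds\;.
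\]
For small $\eps$ the last term can be absorbed, first pathwise in the supremum norm and then in $\sup_{t,x}\|\cdot\|_{L^p(\Omega)}$. This gives \eqref{e:FJ}, and \eqref{e:drift} follows from \eqref{e:kernel} and \eqref{e:elem}.

The drift contributes $\preceq1$ to $U'$. The noise contributes a variance $\lesssim\int_\tau^T\ell^{-3}\lesssim\bar\tau^{-1/2}$. The initial condition contributes $\lesssim\ell(t)^{\eta-1}\lesssim\omega(t)\bar\tau^{-1/4}$. The bound on $U''$ follows from $U''_{s,t}=\dx S_\eps(\tau/2)U'_{s,s+\tau/2}$. For the increments, we use the same splitting, the calculation behind \eqref{e:incr}, and $\|S_\eps(t)u_\eps(0)\|_{1/2}\lesssim\ell(t)^{\eta-1/2}\lesssim\omega(t)$.
\end{proof}

\section{Averaging results}\label{sec:avg}

For a function $\phi$ on $\R^n$, write $\phi_\tau=\phi^\eps_\tau=e^{a_\eps(\tau)\Delta/2}\phi$ and $\|\phi\|_*=\|\phi\|_{L^{10n}}$. Since $a\gtrsim\tau$,
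\begin{equation}\label{e:smooth}
\|D^j\phi_\tau\|_{L^\infty}\lesssim a^{-j/2}\bigl(\|\phi\|_{L^\infty}\wedge\tau^{-\kappa}\|\phi\|_*\bigr)\;.
\end{equation}
The brackets $\langle U,U\rangle$, $\langle U,U'\rangle$, $\langle U',U'\rangle$ and $\langle U,U''\rangle$ have densities $a'I$, $0$, $-c'I$ and $c'I$. With $\Lambda=U'\otimes U'-c(\tau)I$, It\^o's formula therefore gives
\begin{equation}\label{e:ito}
d\phi_\tau(U)=D\phi_\tau(U)\,dU\;,\qquad d\Lambda=U'\otimes dU'+dU'\otimes U'\;,
\end{equation}
and $\phi_\tau(U)$ has vanishing bracket with $U'$ and $\Lambda$. Taking expectations and using \eqref{e:drift}, we get $|\E\phi(u_\eps(t,x))|\lesssim t^{-\kappa}\|\phi\|_*$ for Schwartz functions. By duality, $u_\eps(t,x)$ has a density and
\begin{equation}\label{e:krylov}
\E|\phi(u_\eps(t,x))|\lesssim t^{-\kappa}\|\phi\|_*
\end{equation}
for all Borel $\phi$. The same holds for the processes $X_0+\CI_0F$ of Lemma~\ref{lem:apriori}.

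Formula \eqref{e:ito} represents our nonlinear terms as integrals against $dM=F_\eps\,ds+\sqrt2\,dW$. Consider a random field $b(t,x)$ and a random kernel $\kk(t,x;s,x')$, $s<t$, which is progressively measurable in $s$. They define a random distribution $[b,\kk]$ by
\[
\langle[b,\kk],\varphi\rangle=\int\varphi\,b+\int_0^T\langle\kk^*\varphi(s),dM_s\rangle\;,\qquad\kk^*\varphi(s,x')=\int_s^T\!\!\int_\T\varphi(t,x)\,\kk(t,x;s,x')\,dx\,dt\;.
\]
Let $\theta=\frac34+\mu<1$ and $\Pi=(P_{\ell_\eps(\tau)}+P_{\ell_0(\tau)})(x-x')$. We call the pair $(b,\kk)$
\begin{align*}
\text{\emph{admissible}}&\quad\text{if}\quad b\preceq t^{-\theta}\ \text{ and }\ \kk\preceq\omega(t)\tau^{-\theta}\Pi\;,\\
\text{\emph{regular}}&\quad\text{if}\quad b\preceq t^{1/2-\theta}\ \text{ and }\ \kk\preceq\tau^{-1/2}\Pi\;.
\end{align*}
With $\alpha=\frac12+\frac\eta4$ and $\beta=\frac12+\frac\eta8$, we define the spaces
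\[
\CE=C([0,T]\times\T)\cap L^3([0,T],\CC^\alpha)\;,\qquad\CV=L^3([0,T],\CC^{-\beta})\;.
\]
We say that random fields converge \emph{weakly} if their integrals against bounded deterministic functions converge in probability. For a family bounded in $L^2(\Omega\times[0,T]\times\T)$, the same is then true against any random element of $L^2$, by approximation.

\begin{proposition}\label{prop:kernel}
If $(b,\kk)$ is admissible, then $\|\CI_0[b,\kk]\|_\CE\preceq1$. If it is regular, then $\sup|\CI_\eps\dx[b,\kk]|\preceq1$.

Consider a sequence of uniformly admissible (resp.\ regular) pairs, along which $\eps\ge0$ tends to $0$. Suppose that $b$ converges weakly, that $\kk$ converges pointwise in probability, and that $F_\eps\to F_0$ weakly. If the limiting pair is admissible (resp.\ regular), then these processes converge in probability in $\CE$ (resp.\ uniformly) to the process given by that pair and $\eps=0$.
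\end{proposition}

The proof is in the appendix. We also need the intermediate process
\[
\hat u_\eps=X_0+\CI_0F_\eps\;.
\]
Each of the next three propositions contains a bound, which is unconditional, and a limit as $\eps\to0$, which is proved assuming
\begin{equation}\label{e:rough}
\sup|u_\eps-u-(X_\eps-X_0)|+\sup|\hat u_\eps-u|=O_\P(\eps)\;.
\end{equation}
In Section~\ref{sec:main} we derive \eqref{e:rough} from the bounds alone. By \eqref{e:sg} and Proposition~\ref{prop:gauss}, \eqref{e:rough} implies that $u_\eps\to u$ uniformly, and that $u_\eps(t,x)-u(t,x)=O_\P(\sqrt\eps)$ for fixed $t>0$. In particular $U$ and $U'$ converge for fixed $s<t$. It also implies that $F_\eps\to F_0$ weakly, since $F_\eps-F_0=(\partial_t-\nu\dx^2)(\hat u_\eps-u)$ is bounded in $L^2(\Omega\times[0,T]\times\T)$.

\subsection{The gradient terms}

Set $Q_\eps=\bar h(u_\eps)(\dx u_\eps\otimes\dx u_\eps-c_\eps(0)I)$, so that
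\begin{equation}\label{e:FQ}
F_\eps=\one_{t<\sigma_\eps}\bigl(\bar f(u_\eps)+\eps Q_\eps\bigr)\;.
\end{equation}
Let $u^\delta(t)=S_0(\delta)u(t-\delta)$. Expressions involving $u^\delta$ are set to $0$ for $t\le\delta$.

\begin{proposition}\label{prop:grad}
One has $\sup|y_\eps|+\|\CI_0Q_\eps\|_\CE\preceq1$. The limits
\[
y=\lim_{\delta\to0}\CI_0\dx\bigl(g^0_\delta(u^\delta)\dx u^\delta\bigr)\;,\qquad\mathcal Q=\lim_{\delta\to0}\CI_0\bigl(\bar h^0_\delta(u^\delta)(\dx u^\delta\otimes\dx u^\delta-c_0(\delta)I)\bigr)
\]
exist in probability, uniformly and in $\CE$ respectively. Under \eqref{e:rough}, in the same topologies,
\[
y_\eps\to y\;,\qquad\CI_0Q_\eps\to\mathcal Q-c_\star\CI_0\bigl(\bar h(u)g(u)\bigr)\;.
\]
\end{proposition}

\begin{proof}
By \eqref{e:ito},
\begin{align}
J_\eps(t,x)&=g_t(U_0)U_0'+\int_0^t\Bigl(\bigl(Dg_\tau(U)\,dU\bigr)U'+g_\tau(U)\,dU'\Bigr)\;,\label{e:repJ}\\
Q_\eps(t,x)&=\bar h_t(U_0)\Lambda_0+\int_0^t\Bigl(\bigl(D\bar h_\tau(U)\,dU\bigr)\Lambda+2\bar h_\tau(U)(U'\otimes dU')\Bigr)\;.\label{e:repQ}
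\end{align}
We first take $\bar h$ smooth. For $\eps>0$ the integrands are then square integrable, and the stochastic Fubini theorem applies. The bounds below depend only on $\|\bar h\|_{L^\infty}$. Hence the tested form of \eqref{e:repQ} extends to measurable $\bar h$ by mollification, \eqref{e:krylov} and dominated convergence.

In both formulae we substitute $dU=S_\eps(\tau)(dM+\eps\dx J_\eps\,ds)$. Since $g$ is Lipschitz, the kernel in \eqref{e:repJ} is $\preceq(\omega(t)\bar\tau^{-1/4}+\ell^{-1})P_\ell\lesssim\ell^{-1}P_\ell$. The initial term is $\preceq t^{-1/4-\mu}=t^{1/2-\theta}$. The contribution of $\eps\dx J_\eps$ is $\preceq\int_0^t\sqrt\eps\,\ell^{-2}\omega(s)\,ds$. This is bounded and tends to $0$, because $\sqrt\eps\,\ell^{-2}\le\tau^{-3/4}$. Thus $J_\eps$ is given by a regular pair.

The kernel in \eqref{e:repQ} satisfies
\[
\kk\preceq\bigl(a^{-1/2}\omega(t)^2\bar\tau^{-1/2}+\omega(t)\bar\tau^{-1/4}\ell^{-1}\bigr)P_\ell\lesssim\omega(t)^2\ell^{-3/2}P_\ell\le\omega(t)\tau^{-\theta}P_\ell\;.
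\]
The initial term is $\preceq t^{-1/2-2\mu}\lesssim t^{-\theta}$. The contribution of $\eps\dx J_\eps$ is $q_\eps(t,x)=\int_0^tG_\eps(s)\,ds$, where
\begin{align*}
G_\eps(s)&=\eps\bigl(D\bar h_\tau(U)\,\dx S_\eps(\tau)J_\eps(s)\bigr)\Lambda+2\eps\,\bar h_\tau(U)\bigl(U'\otimes\dx^2S_\eps(\tau)J_\eps(s)\bigr)\\
&\preceq\omega(t)^2\omega(s)\sqrt\eps\,\ell^{-5/2}\;.
\end{align*}
Now $\sqrt\eps\,\ell^{-5/2}=\eps^{-2}\chi(\tau/\eps^2)$, where $\chi(r)=r^{-5/8}\wedge r^{-5/4}$ is integrable and at most $1/r$. Splitting the integral at $s=t/2$ gives $q_\eps\preceq\omega(t)^3\lesssim t^{-\theta}$. Thus $Q_\eps$ is given by an admissible pair, and both bounds follow from Proposition~\ref{prop:kernel}.

For $\eps=0$, the same formulae stopped at $s=t-\delta$ represent the expressions defining $y$ and $\mathcal Q$. These limits therefore exist by Proposition~\ref{prop:kernel}. Under \eqref{e:rough}, the kernels and initial terms converge pointwise in probability to those for $\eps=0$. It only remains to show that $q_\eps\to-c_\star\bar h(u)g(u)$ weakly.

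Fix $t>0$ and $x$, write $u_*=u(t,x)$, and set
\[
\tilde G_\eps(s)=2\eps\,\bar h(u_*)\bigl(\dx S_\eps(\tau)\psi_\eps(s)\otimes g(u_*)\dx^3S_\eps(\tau)\psi_\eps(s)\bigr)\;.
\]
This obeys the same bound as $G_\eps$. Take $\tau=r\eps^2$ with $r$ fixed, so that $a\asymp\ell\asymp\eps$ and $U_s-u_*=O_\P(\sqrt\eps)$. By \eqref{e:krylov}, $u_*$ is almost surely a Lebesgue point of $\bar h$. Hence
\[
\bar h_\tau(U)\to\bar h(u_*)\;,\qquad\sqrt\eps\,D\bar h_\tau(U)\to0
\]
in probability. Furthermore $U'=\dx S_\eps(\tau)\psi_\eps(s)+O_\P(1)$. By \eqref{e:FJ} and the continuity of $g$ and $u$,
\[
\sqrt\eps\,\bigl(J_\eps(s,x')-g(u_*)\dx\psi_\eps(s,x')\bigr)\to0
\]
in every $L^p(\Omega)$, uniformly in $|x'-x|\le\sqrt\eps$. It follows that $\eps^2(G_\eps-\tilde G_\eps)(t-r\eps^2)\to0$ in probability. By dominated convergence in $r$, and then in $(t,x)$,
\[
q_{\eps,i}-\sum_{j,k,l}\bar h_{ijk}(u)g_{kl}(u)\zeta_\eps^{jl}\to0\;,\qquad\zeta_\eps(t)=2\eps\int_0^t\dx S_\eps(\tau)\psi_\eps(s)\otimes\dx^3S_\eps(\tau)\psi_\eps(s)\,ds\;,
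\]
in $L^1(\Omega\times[0,T]\times\T)$. Here $\zeta_\eps\preceq1$, and
\[
\E\zeta_\eps(t,x)=-\frac\eps{2\pi}\sum_{k\ne0}\frac{k^4}{\lambda_k^2}\bigl(1-(1+2\lambda_kt)e^{-2\lambda_kt}\bigr)I\to-\frac I{2\pi}\int_\R\frac{dk}{(\nu+k^2)^2}=-c_\star I\;.
\]
For fixed $\delta>0$, deleting the noise before time $t-\delta$ changes each of the two factors in $\zeta_\eps$ by $O(1)$ in $L^p(\Omega)$. It thus changes $\zeta_\eps(t,x)$ by $O(\eps\int_0^T\bar\tau^{-1/4}\ell^{-2}\,d\tau)=O(\sqrt\eps)$. The covariance of $\zeta_\eps$ at two distinct times therefore tends to $0$. So $\zeta_\eps\to-c_\star I$ weakly, which completes the proof.
\end{proof}

\subsection{The drift}

We compare $\bar f(u_\eps)$ with $\bar f(\hat u_\eps)$, and then $\bar f(\hat u_\eps)$ with $\bar f(u)$. The first comparison produces the product $D\bar f(u)y$. Its two factors have regularities just below $-\frac12$ and $\frac12$, so it is not classically defined. To handle it, we first freeze the coefficient $g$.

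\begin{lemma}\label{lem:comm}
For $\eps>0$, one has $\dx S_\eps(\tau)J_\eps(s)-g_\tau(U)U''\preceq\ell^{-1}s^{-1/2}\tau^{-\kappa}$.
\end{lemma}

\begin{proof}
Fix $s<t$ and $x$. Put $\varphi(x')=\dx p_\tau(x-x')$ and, for $r\le s$, set $\rho=s-r$ and
\[
\Gamma_r(x')=g_\rho(U_{r,s}(x'))-g_{\rho+\tau}(U_{r,t}(x))\;,\qquad N_r=\int_\T\varphi\,\Gamma_r\,U'_{r,s}\;.
\]
Since $\int\varphi\,U'_{r,s}=U''_{r,t}(x)$, we have to bound $N_s$. By \eqref{e:U}, $N_0\preceq\ell^{-1}s^{-1/2}$. It\^o's formula in $r$ gives
\begin{align*}
dN_r&=\int_\T\varphi\,\Gamma_r\,dU'_{r,s}+\int_\T\varphi\,\bigl(Dg_\rho(U_{r,s})\,dU_{r,s}\bigr)U'_{r,s}\\
&\quad-\bigl(Dg_{\rho+\tau}(U_{r,t})\,dU_{r,t}\bigr)U''_{r,t}-\Tr Dg_{\rho+\tau}(U_{r,t})\,c'(\rho+\tau)\,dr\;.
\end{align*}
The last term integrates to $O(\ell^{-1})$ by \eqref{e:elem}. The drifts of the first three terms integrate to $\preceq\omega(s)\ell^{-1}$, by \eqref{e:drift} and \eqref{e:U}.

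The brackets of the second and third terms have densities $\preceq\omega(s)^2\ell^{-2}\rho^{-1/2}(\rho+\tau)^{-1/2}$. For the second term this uses $\|P_{\ell(\rho)}*P_\ell\|_{L^2}^2\lesssim(\rho+\tau)^{-1/2}$. These densities integrate to $\preceq\omega(s)^2\ell^{-2}(1+|\log\tau|)$.

For the first term, concavity of $a$ gives $\|g_\rho-g_{\rho+\tau}\|_{L^\infty}\lesssim a(\tau)^{1/2}\lesssim\ell^{1/2}$. Together with $U_{r,t}=S_\eps(\tau)U_{r,s}$ and \eqref{e:U}, this yields
\[
\Gamma_r(x')\preceq\omega(s)(\ell+|x-x'|)^{1/2}\;,\qquad\partial_{x'}\Gamma_r\preceq\omega(s)\rho^{-1/4}\;.
\]
Consequently $\|\varphi\Gamma_r\|_{L^1}\preceq\omega(s)\ell^{-1/2}$ and $\|\partial_{x'}(\varphi\Gamma_r)\|_{L^2}\preceq\omega(s)(\ell^{-2}+\rho^{-1/4}\ell^{-3/2})$. We use the first bound for $\rho>\tau$ and the second for $\rho\le\tau$. The bracket is then
\[
2\int_0^s\|\dx S_\eps(\rho)(\varphi\Gamma_r)\|_{L^2}^2\,dr\preceq\omega(s)^2\Bigl(\frac1\ell\int_\tau^T\frac{d\rho}{\ell(\rho)^3}+\frac\tau{\ell^4}+\frac{\sqrt\tau}{\ell^3}\Bigr)\lesssim\frac{\omega(s)^2}{\ell^2}\;.
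\]
The Burkholder--Davis--Gundy (BDG) inequality concludes the proof.
\end{proof}

\begin{proposition}\label{prop:R}
Let $R_\eps\phi=\eps^{-1}(\phi(u_\eps)-\phi(\hat u_\eps))$. Then $\|\CI_0R_\eps\phi\|_\CE\preceq\|\phi\|_*$. Under \eqref{e:rough}, $\CI_0R_\eps\phi$ converges in probability in $\CE$ for every $\phi\in L^{10n}$. The limit $\mathcal R\phi$ is linear in $\phi$, satisfies $\|\mathcal R\phi\|_\CE\preceq\|\phi\|_*$, and is given for Schwartz functions by
\[
\mathcal R\phi=\CI_0\bigl(D\phi(u)y-c_\star\Delta\phi(u)\bigr)\;.
\]
\end{proposition}

\begin{proof}
By density and \eqref{e:krylov}, it suffices to treat a scalar Schwartz function with $\|\phi\|_*=1$. Let $\hat U_s=S_0(\tau)\hat u_\eps(s)(x)$. The processes $U$ and $\hat U$ are driven by the same $M$, so \eqref{e:ito} gives $R_\eps\phi=[b+\tilde b,\kk]$ with
\begin{gather*}
b=\eps^{-1}\bigl(\phi^\eps_t(U_0)-\phi^0_t(\hat U_0)\bigr)\;,\qquad\kk=\eps^{-1}\bigl(D\phi^\eps_\tau(U)\,p^\eps_\tau-D\phi^0_\tau(\hat U)\,p^0_\tau\bigr)\;,\\
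\tilde b=\int_0^tD\phi^\eps_\tau(U)\,\dx S_\eps(\tau)J_\eps(s)\,ds\;.
\end{gather*}

\emph{The pair $(b,\kk)$ is admissible.} Put $Y_s=S_\eps(\tau)y_\eps(s)(x)$, so that $Y\preceq1$ by Proposition~\ref{prop:grad}. We have
\begin{equation}\label{e:diffU}
U-\hat U=\eps Y+S_0(t)\bigl(u_\eps(0)-u(0)\bigr)+(S_\eps-S_0)(t)u_\eps(0)+\int_0^s(S_\eps-S_0)(t-r)\,dM_r\;.
\end{equation}
Suppose that $\tau\ge\eps^2$. The second term is $\lesssim\eps d_\eps\omega(t)^2$. The last two are $\preceq\eps^2\omega(t)\tau^{-3/4}$, by \eqref{e:kernel} and \eqref{e:sg}. Hence $U-\hat U\preceq\eps\omega(t)\tau^{-1/4}$. In this regime $a_\eps\asymp a_0\asymp\sqrt\tau$ and $|a_\eps-a_0|\lesssim\eps$. Changing the argument, the variance and the kernel one at a time, we get from \eqref{e:smooth}
\[
\kk\preceq\omega(t)\tau^{-3/4-\kappa}\Pi\;.
\]
For $\tau<\eps^2$, the same bound holds for the two terms of $\kk$ separately, since then $\eps^{-1}a_0^{-1/2}\le\eps^{-1}a_\eps^{-1/2}\asymp\eps^{-3/4}\tau^{-3/8}\le\tau^{-3/4}$. The same two cases give $b\preceq\omega(t)t^{-1/2-\kappa}$. As $\kappa<\mu$, the pair is admissible.

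\emph{The term $\tilde b$ is given by an admissible pair.} By Lemma~\ref{lem:comm} and \eqref{e:elem}, we may replace $\tilde b$ by $\int_0^tD\phi_\tau(U)g_\tau(U)U''\,ds$, with an error $\preceq\int_0^t\tau^{-3/4-2\kappa}s^{-1/2}\,ds\lesssim t^{-\theta}$. Define
\[
m(\tau)=\int_0^\tau rc'(r)\,dr\;,\qquad Z_{ij}=\partial_i\phi_\tau(U)\,\tau U_j''+m(\tau)\,\partial_i\partial_j\phi_\tau(U)\;.
\]
The function $m$ is chosen to cancel the bracket of $\partial_i\phi_\tau(U)$ with $U''_j$, so that
\[
dZ_{ij}=-\partial_i\phi_\tau(U)U_j''\,ds+\bigl(\tau U_j''\,D\partial_i\phi_\tau(U)+m\,D\partial_i\partial_j\phi_\tau(U)\bigr)\,dU+\partial_i\phi_\tau(U)\,\tau\,dU_j''\;.
\]
We have $|m|\lesssim\tau^2\ell^{-3}\lesssim a$ and $\tau U''\preceq\omega(t)a^{1/2}$. Thus $Z\preceq\omega(t)\tau^{-\kappa}$, and $Z_s\to0$ as $s\to t$ because $\phi$ is smooth. Since $g$ is Lipschitz, It\^o's formula for $\sum_{i,j}g_\tau^{ij}(U)Z_{ij}$ gives
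\[
\int_0^tD\phi_\tau(U)g_\tau(U)U''\,ds=\sum_{i,j}g^{ij}_t(U_0)Z_{ij}(0)+\int_0^t\bigl(\Theta_1\,dU+\Theta_2\,\tau\,dU''+\Theta_3\,ds\bigr)\;.
\]
Here $\Theta_3$ is the density of the bracket of $g_\tau(U)$ with $Z$, and
\[
\Theta_1,\ \Theta_2,\ \ell\,\Theta_3\preceq\omega(t)a^{-1/2}\tau^{-\kappa}\;.
\]
Because $\tau\le\ell^2$, the kernel and the drift of $\tau\,dU''$ obey the same bounds as those of $dU$. By \eqref{e:elem} and \eqref{e:drift}, the right-hand side is therefore given by a kernel $\preceq\omega(t)\tau^{-3/8-\kappa}P_\ell$ and a field $\preceq\omega(t)t^{-\kappa}$. This pair is admissible, and Proposition~\ref{prop:kernel} gives the bound.

\emph{Convergence.} Constants may now depend on $\phi$. Since $dY=\dx S_\eps(\tau)J_\eps\,ds$, an integration by parts gives
\[
\tilde b=D\phi(u_\eps)y_\eps-\int_0^tD^2\phi_\tau(U)(Y,dU)\;.
\]
The contribution of $\eps\dx J_\eps$ to the last integral is $\preceq\sqrt\eps$. Up to a field of that size, we thus have
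\[
R_\eps\phi=\bigl[b+D\phi(u_\eps)y_\eps,\ \kk-D^2\phi^\eps_\tau(U)Y\,p^\eps_\tau\bigr]\;,
\]
and this pair is uniformly admissible. For fixed $s<t$, \eqref{e:diffU} and (A2) show that $\eps^{-1}(U-\hat U)-Y\to0$ in probability. By Lemma~\ref{lem:ac}, $\eps^{-1}(\phi^\eps_\tau-\phi^0_\tau)\to-c_\star\Delta\phi^0_\tau$ together with all derivatives. So the pair converges pointwise in probability to
\[
\bigl(D\phi(u)y-c_\star\Delta\phi^0_t(U_0),\ -c_\star D\Delta\phi^0_\tau(U)\,p^0_\tau\bigr)\;,
\]
with $U$ now built from $u$. By \eqref{e:ito}, this represents $D\phi(u)y-c_\star\Delta\phi(u)$. Proposition~\ref{prop:kernel} completes the proof.
\end{proof}

\begin{proposition}\label{prop:V}
Let $\tilde u=X_0+\CI_0F$, with $F$ adapted and $F\preceq\omega^2$. As $\delta\to0$, $D\bar f^0_\delta(\tilde u)$ converges in $L^1(\Omega,\CV)$, uniformly over such $F$, to a limit denoted by $D\bar f(\tilde u)$. The field
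\[
V_\eps=\int_0^1D\bar f\bigl(u+\lambda(\hat u_\eps-u)\bigr)\,d\lambda
\]
satisfies $\E\|V_\eps\|_\CV\lesssim1$ and $\bar f(\hat u_\eps)-\bar f(u)=V_\eps(\hat u_\eps-u)$. Under \eqref{e:rough}, $V_\eps\to D\bar f(u)$ in probability in $\CV$.
\end{proposition}

\begin{proof}
We claim that, for some $\gamma>0$ and all scalar Schwartz functions with $\|\phi\|_{L^\infty},\|\phi\|_*\le1$,
\begin{equation}\label{e:davie}
\E\|D\phi(\tilde u)\|_\CV\lesssim\|\phi\|_*^\gamma\;.
\end{equation}
The functions $\bar f^0_\delta$ are uniformly bounded and converge in $L^{10n}$, so this gives the first assertion. The others are clear with $\bar f^0_\delta$ in place of $\bar f$. They pass to the limit by the uniformity in $F$, by \eqref{e:krylov}, and by the continuity of the product $\CC^{-\beta}\times\CC^\alpha\to\CC^{-\beta}$ for $\alpha>\beta$ \cite{BCD11}. Here we use that $\hat u_\eps-u\in\CE$.

To prove \eqref{e:davie}, build $U$ from $\tilde u$, so that $a\asymp\sqrt\tau$ and $aa'\asymp1$. Consider the square function
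\[
A(t,x)=\int_0^t\bigl(a|D^2\phi_\tau(U)|^2+|D\phi_\tau(U)|^2\bigr)a'\,ds\;,
\]
which is a bounded random variable since $\phi$ is smooth. The process $\Psi=a|D\phi_\tau(U)|^2+2\phi_\tau(U)^2$ is uniformly bounded by \eqref{e:smooth}, and It\^o's formula gives
\[
\Psi_t-\Psi_0=A+\int_0^t\Theta\,dU\;,\qquad\Theta=\bigl(2a\,D^2\phi_\tau\,D\phi_\tau+4\phi_\tau D\phi_\tau\bigr)(U)\;.
\]
By \eqref{e:smooth}, $|\Theta|\lesssim\|\phi\|_*\tau^{-1/4-\kappa}$, so the drift of the integral is $\preceq\|\phi\|_*$. Also by \eqref{e:smooth}, its bracket is $\lesssim A$. The BDG inequality gives $\|A\|_{L^p}\lesssim1+\|A\|_{L^p}^{1/2}$, that is, $A\preceq1$. Taking expectations instead and using \eqref{e:krylov}, we get
\[
\E A\le2\,\E\phi(\tilde u(t,x))^2+C\|\phi\|_*\lesssim t^{-\kappa}\|\phi\|_*\;.
\]
By Cauchy--Schwarz, $\E A^{p/2}\lesssim(t^{-\kappa}\|\phi\|_*)^{1/2}$ for every $p\ge2$.

Now write $D\phi(\tilde u(t,x))=D\phi_t(U_0)+\int_0^tD^2\phi_\tau(U)\,dU$. The initial term and the drift are $\preceq t^{-1/4-\kappa}\|\phi\|_*$. Tested against a function $\varphi(x)$, the martingale part has bracket
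\[
2\int_0^t\bigl\|S_0(\tau)\bigl(\varphi\,D^2\phi_\tau(U)\bigr)\bigr\|_{L^2}^2\,ds\lesssim\int_\T\varphi(x)^2A(t,x)\,dx\;.
\]
Hence $\|\langle D\phi(\tilde u(t)),\varphi\rangle\|_{L^p(\Omega)}\lesssim t^{-1/4-\kappa}\|\phi\|_*^{1/(2p)}\|\varphi\|_{L^2}$. The $j$th Littlewood--Paley kernel has $L^2$-norm $\lesssim2^{j/2}$, and $\beta>\frac12$. For large $p$, Besov embedding thus bounds the $L^p(\Omega)$-norm of $\|D\phi(\tilde u(t))\|_{-\beta}$ by a multiple of $t^{-1/4-\kappa}\|\phi\|_*^{1/(2p)}$. Since $\frac14+\kappa<\frac13$, \eqref{e:davie} follows.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We need one deterministic fact.

\begin{lemma}\label{lem:linear}
For $V\in\CV$ and $\Sigma\in\CE$, the equation $z=\CI_0(Vz)+\Sigma$ has a unique solution in $\CE$. Uniqueness also holds on every initial subinterval. The map $(V,\Sigma)\mapsto z$ is continuous, and bounded on bounded sets.
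\end{lemma}

\begin{proof}
For $z\in\CE$, the product $Vz$ belongs to $L^{3/2}([0,T],\CC^{-\beta})$. The operator $S_0(\tau)$ maps $\CC^{-\beta}$ to $\CC^\alpha$ with norm $\lesssim\tau^{-(\alpha+\beta)/2}$, and to $L^\infty$ with norm $\lesssim\tau^{-\beta/2}$. Since $\beta<\alpha<\frac23$, these functions of $\tau$ lie in $L^{3/2}$ and $L^3$ respectively. By Young's inequality, $z\mapsto\CI_0(Vz)$ is bounded on $\CE$. It is a contraction for the norm weighted by $e^{-\lambda t}$, with $\lambda$ depending only on $\|V\|_\CV$.
\end{proof}

Here is the precise form of Theorem~\ref{theo:main}, for the localised processes of Section~\ref{sec:loc}.

\begin{theorem}\label{theo:rigor}
Assume (A1) and (A2). Then $\P(\sigma_\eps=\sigma)\to1$. With $y$ and $\mathcal Q$ as in Proposition~\ref{prop:grad}, the limit
\[
\Sigma=\mathcal Q+\lim_{\delta\to0}\CI_0\Bigl(D\bar f^0_\delta(u)\,y-c_\star\Delta\bar f^0_\delta(u)-c_\star\bar h(u)g(u)\Bigr)
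\]
exists in probability in $\CE$. Let $z\in\CE$ be the unique solution to $z=\CI_0(D\bar f(u)z)+\Sigma$, and put $w=y+z$. Then, in probability,
\[
\sup_{t\le\sigma}\bigl\|\eps^{-1}\bigl(u_\eps-u-(X_\eps-X_0)\bigr)(t)-w(t)\bigr\|_{L^\infty}\to0\;.
\]
\end{theorem}

\begin{remark}
The equation for $w=y+z$ is the mild form of \eqref{e:w}, with $D\bar f(u)w$ split as $D\bar f(u)y+D\bar f(u)z$. If $\bar f$ is locally Lipschitz, as in \cite{Hai12}, both products are the ordinary ones.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:rigor}]
Let $z_\eps\in\CE$ solve
\[
z_\eps=\CI_0(V_\eps z_\eps)+\CI_0\bigl(R_\eps\bar f+Q_\eps\bigr)\;.
\]
By Lemma~\ref{lem:linear} and the unconditional bounds of Propositions~\ref{prop:grad}, \ref{prop:R} and \ref{prop:V}, we have $\|z_\eps\|_\CE=O_\P(1)$. Before time $\sigma_\eps$, \eqref{e:FQ} gives
\[
F_\eps-F_0=V_\eps(\hat u_\eps-u)+\eps R_\eps\bar f+\eps Q_\eps\;.
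\]
By uniqueness, $\hat u_\eps-u=\eps z_\eps$ on $[0,\sigma_\eps]$. On the other hand, \eqref{e:mild} yields
\begin{equation}\label{e:final}
u_\eps-u-(X_\eps-X_0)=(\hat u_\eps-u)+\eps y_\eps+(\CI_\eps-\CI_0)F_\eps\;.
\end{equation}
By \eqref{e:kernel}, $\|p^\eps_\tau-p^0_\tau\|_{L^1}\lesssim(\eps^2/\tau)^{1-2\mu}$. With \eqref{e:FJ}, this gives
\[
\sup|(\CI_\eps-\CI_0)F_\eps|\preceq\eps^{2-4\mu}|\log\eps|=\eps^{1+\eta}|\log\eps|\;.
\]
Thus \eqref{e:final} is $O_\P(\eps)$ uniformly on $[0,\sigma_\eps]$.

Since $X_\eps\to X_0$ uniformly, we deduce that $\sup_{t\le\sigma_\eps}\|u_\eps-u\|_{L^\infty}\to0$ in probability. Moreover $\sqrt\eps\sup|\dx v_\eps|\to0$ by \eqref{e:FJ}. With probability tending to $1$, neither threshold in the definition of $\sigma_\eps$ is therefore reached before $\sigma$, and $\sigma_\eps=\sigma$. On that event, $\hat u_\eps-u$ solves the homogeneous heat equation after time $\sigma$. This proves \eqref{e:rough}.

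The convergence statements of Section~\ref{sec:avg} now apply. They show that $\Sigma$ exists and that
\[
y_\eps\to y\;,\qquad V_\eps\to D\bar f(u)\;,\qquad\CI_0(R_\eps\bar f+Q_\eps)\to\Sigma\;.
\]
By Lemma~\ref{lem:linear}, $z_\eps\to z$. Dividing \eqref{e:final} by $\eps$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The events $\{\|u(0)\|_\eta<K,\ \sup_{t\le T}\|u(t)\|_{L^\infty}<K\}$ increase to $\{T<T^*\}$. On each of them $\sigma=T$ and, outside a set of vanishing probability, the localised solutions agree with the original ones on $[0,T]$. Theorem~\ref{theo:rigor} therefore gives both claims. The processes $w$ obtained for different $K$ and $T$ are consistent, being limits of the same quantity.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:rate}}

By \eqref{e:sg} and (A2), $\eps^{-1}(S_\eps(t)u_\eps(0)-S_0(t)u(0))\to0$ in probability, uniformly on $[t_0,T]\times\T$ for $t_0>0$. Part (i) for $t_0>0$ then follows from Theorem~\ref{theo:main} and Proposition~\ref{prop:gauss}. Part (ii) follows in the same way, since \eqref{e:modes} gives $\E\|\psi_\eps(T)-\psi_0(T)\|_{H^{-\gamma}}^2\lesssim\eps^{1+2\gamma}$ for $\gamma\in(\frac12,\frac32)$.

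For $t_0=0$, only the upper bound remains. By \eqref{e:sg}, a common initial condition in $\CC^{1/2}$ contributes $O_\P(\sqrt\eps)$ to $\sup|X_\eps-X_0|$, which is negligible. This also covers the term $u_0$ in \eqref{e:prepared}. Finally, for \eqref{e:prepared} with $u_0=0$, Theorem~\ref{theo:main} applied to $f(u)=-u$, $g=h=0$ shows that $X_\eps-X_0=\bar\psi_\eps-\bar\psi_0+O_\P(\eps)$ uniformly. The last claim of Proposition~\ref{prop:gauss} concludes the proof.\qed

\appendix

\section{Stochastic integrals with singular kernels}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Since $F_\eps\preceq\omega^2$, the integral of $\kk$ against $F_\eps$ is $\preceq t^{1-\theta-3\mu}$ in the admissible case and $\preceq1$ in the regular case. For the bounds, we may thus absorb it into $b$.

Set $j=0$ and $\delta=\eta/5$ in the admissible case. Set $j=1$ and pick $\delta\in(\frac14+\mu,\frac12)$ in the regular case. In both cases $\kk\preceq\omega(t)\tau^{-\vartheta}\Pi$ with $\vartheta+\delta<1$. Define $m,m'\in(1,2)$ by
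\[
\frac3{2m}=\frac34+\delta\;,\qquad\frac1m+\frac1{m'}=\frac32\;.
\]
We have $\|\Pi\|_{L^{m'}(\T)}\lesssim\tau^{-(1-1/m')/2}$, so the condition $\vartheta+\delta<1$ ensures that $\tau^{-\vartheta}\Pi$ is bounded in $L^{m'}([0,T]\times\T)$. The inequalities of BDG, Minkowski and Young then give, for deterministic $\varphi$,
\begin{equation}\label{e:young}
\int_0^T\langle\kk^*\varphi,dW\rangle\preceq\|\omega\varphi\|_{L^m([0,T]\times\T)}\;.
\end{equation}

Let $Z$ be the process to be bounded, so that $Z(0,\cdot)=0$. The increment $Z(t_1,x_1)-Z(t_2,x_2)$ is obtained by testing $[b,\kk]$ against the difference $\varphi$ of two translates of $\dx^jp$. Put $d=|t_1-t_2|^{1/2}+|x_1-x_2|$. For $\gamma\in[0,1]$ and $q\in\{1,m\}$, \eqref{e:kernel} gives
\[
\|\varphi(t,\cdot)\|_{L^q}\lesssim d^\gamma\sum_{i=1,2}\one_{t<t_i}(t_i-t)^{-(j+\gamma+1-1/q)/2}\;.
\]
We use $q=1$ for $b$ and $q=m$ in \eqref{e:young}. Provided that $j+\gamma<\frac12+2\delta$, we obtain
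\[
Z(t_1,x_1)-Z(t_2,x_2)\preceq d^\gamma\sum_{i=1,2}\Bigl(t_i^{1-\theta-\frac{j+\gamma}2}+t_i^{\frac14+\delta-\mu-\frac{j+\gamma}2}\Bigr)\;.
\]
For small $\gamma>0$ both exponents are positive. Kolmogorov's criterion then bounds all moments of a space-time H\"older norm of $Z$. If $j=0$, we may also take $t_1=t_2$ and $\gamma=\frac12+\frac\eta3$, in which case both exponents exceed $-\frac14$. Hence $\|Z(t)\|_{\alpha'}\preceq t^{-1/4}$ for some $\alpha'>\alpha$. This proves the bounds.

By the Arzel\`a--Ascoli theorem and interpolation, these estimates also give tightness in $\CE$, respectively in $C([0,T]\times\T)$. To prove convergence, it therefore suffices to test $Z$ against smooth functions. This amounts to testing $[b,\kk]$ against a uniformly convergent sequence of bounded deterministic functions $\varphi$. The term containing $b$ converges by assumption. By dominated convergence, $\kk^*\varphi$ converges in $L^2(\Omega\times[0,T]\times\T)$. Its integral against $dW$ converges by It\^o's isometry. Its integral against $F_\eps$ converges because $F_\eps$ is bounded in that space and converges weakly.
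\end{proof}

\begin{thebibliography}{HMW14}
\small

\bibitem[AT07]{AT07}
R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem[BCD11]{BCD11}
H.~Bahouri, J.-Y. Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem[BCJ26]{BCJ26}
E.~Barros, L.~Chiarini and M.~Jara. Second-order fields for stochastic partial differential equations. arXiv:2609.09540.

\bibitem[BDG23]{BDG23}
O.~Butkovsky, K.~Dareiotis and M.~Gerencs\'er. Optimal rate of convergence for approximations of SPDEs with non-regular drift. \emph{SIAM J. Numer. Anal.} \textbf{61} (2023).

\bibitem[Bel20]{Bel20}
C.~Bellingeri. An It\^o type formula for the additive stochastic heat equation. \emph{Electron. J. Probab.} \textbf{25} (2020).

\bibitem[CG16]{CG16}
R.~Catellier and M.~Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} \textbf{126} (2016).

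\bibitem[Dav07]{Dav07}
A.~M. Davie. Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.} (2007).

\bibitem[DGK24]{DGK24}
A.~Djurdjevac, M.~Gerencs\'er and H.~Kremp. Higher order approximation of nonlinear SPDEs with additive space-time white noise. arXiv:2406.03058.

\bibitem[DJR19]{DJR19}
G.~Da~Prato, A.~Jentzen and M.~R\"ockner. A mild It\^o formula for SPDEs. \emph{Trans. Amer. Math. Soc.} \textbf{372} (2019).

\bibitem[FGP10]{FGP10}
F.~Flandoli, M.~Gubinelli and E.~Priola. Well-posedness of the transport equation by stochastic perturbation. \emph{Invent. Math.} \textbf{180} (2010).

\bibitem[GHS26]{GHS26}
M.~Gerencs\'er, Y.-S. Hsu and R.~Steele. The sharp rate of probabilistically strong convergence to the KPZ equation. arXiv:2609.02755.

\bibitem[GP93]{GP93}
I.~Gy\"ongy and \'E.~Pardoux. On the regularization effect of space-time white noise on quasi-linear parabolic partial differential equations. \emph{Probab. Theory Related Fields} \textbf{97} (1993).

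\bibitem[GS24]{GS24}
M.~Gerencs\'er and H.~Singh. Strong convergence of parabolic rate 1 of discretisations of stochastic Allen--Cahn-type equations. \emph{Trans. Amer. Math. Soc.} \textbf{377} (2024).

\bibitem[Hai11]{Hai11}
M.~Hairer. Rough stochastic PDEs. \emph{Comm. Pure Appl. Math.} \textbf{64} (2011).

\bibitem[Hai12]{Hai12}
M.~Hairer. Singular perturbations to semilinear stochastic heat equations. \emph{Probab. Theory Related Fields} \textbf{152} (2012). arXiv:1002.3722.

\bibitem[Hai14]{Hai14}
M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} \textbf{198} (2014).

\bibitem[HM12]{HM12}
M.~Hairer and J.~Maas. A spatial version of the It\^o--Stratonovich correction. \emph{Ann. Probab.} \textbf{40} (2012).

\bibitem[HMa16]{HMa16}
M.~Hairer and K.~Matetski. Optimal rate of convergence for stochastic Burgers-type equations. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{4} (2016).

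\bibitem[HMW14]{HMW14}
M.~Hairer, J.~Maas and H.~Weber. Approximating rough stochastic PDEs. \emph{Comm. Pure Appl. Math.} \textbf{67} (2014).

\bibitem[Zam06]{Zam06}
L.~Zambotti. It\^o--Tanaka's formula for stochastic partial differential equations driven by additive space-time white noise. In \emph{Stochastic Partial Differential Equations and Applications VII}, Chapman \& Hall/CRC, 2006.

\end{thebibliography}

\end{document}
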